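# Soundness and communication primitives: a trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soundness is NL-complete for deterministic negotiations and PSPACE-complete for arbitrary ones. We ask which communication primitives can be added to the deterministic model without losing tractability. By a primitive we mean any finite, possibly non-deterministic protocol whose participants arrive with inputs, are released in some order, and receive results that are a function of the inputs.

We answer the question for every finite set of such primitives. If the set can implement a lock, then soundness is coNP-hard. Otherwise soundness is decidable in polynomial time, for diagrams with arbitrary choices and cycles. It is then P-complete if some primitive has disjunctive waiting, and NL-complete if none has. For primitives without data, the hard case is coNP-complete.

The main step shows that the classical wait-for analysis of deadlocks is exact for every set of primitives that cannot implement a lock.

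## 1. Introduction

Esparza and Desel [7, 8] proposed negotiations as a model of concurrency with a single primitive: a group of processes meets and selects a result. A diagram is *sound* if each of its runs can be extended to a properly terminating one. The property comes from workflow Petri nets [1]. Deciding it is PSPACE-complete for negotiations [7] and EXPSPACE-complete for workflow nets [2].

Deterministic negotiations escape this complexity. Esparza, Kuperberg, Muscholl and Walukiewicz [9] proved that their soundness problem is NL-complete. Sound deterministic negotiations also admit efficient static analysis [10] and learning [19]. The conclusions of [9] state the wider goal, which is to find communication primitives that allow interesting interaction and still avoid state explosion. The theory of free-choice nets [5, 16] has the same aim.

This goal has been pursued one class at a time. We give a classification theorem for a whole family of primitives. A *primitive* is a finite protocol with several ports, each of which is called once and returns once in every round. Who waits for whom may depend on the inputs, on the order of arrival, and on hidden choices. The results are a function of the inputs. Barriers, quorum barriers, signals, mutexes, channels and votes are all examples.

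Let $\mathrm{Sound}(\Gamma)$ be the soundness problem for deterministic negotiations that may also use primitives from a finite set $\Gamma$. We prove the following trichotomy (Theorem 6.4).

- If $\Gamma$ implements a lock, then $\mathrm{Sound}(\Gamma)$ is coNP-hard.
- If it does not, and some port can be released by alternative sets of calls, then $\mathrm{Sound}(\Gamma)$ is P-complete.
- In all other cases $\mathrm{Sound}(\Gamma)$ is NL-complete.

The theorem of [9] is the case $\Gamma=\emptyset$. The second case contains a new polynomial class, namely negotiations with quorum barriers and unrestricted cycles.

The proof has three parts. In the first we define locks and show that they cause hardness. We also show that a primitive yields a lock if it can carry one bit to another process, or across a wait.

The second and main part concerns systems without choices. *Wait-for analysis* records only which returns a primitive guarantees, and ignores its states and its non-determinism. In general it reports deadlocks that cannot occur. We show that if this happens in even one system over $\Gamma$, then $\Gamma$ implements a lock.

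In the third part we add choices and cycles. We fix a default result for each atomic negotiation, and reduce soundness to one test for the default run and one for each alternative result.

The classification has two limits. It does not cover primitives such as test-and-set, whose results reveal who won a race. Also, we give a finite test for tractability only for sets with disjunctive waiting, although the trichotomy holds for all sets.

**Related formalisms and related work.** Hardness is known for many individual mechanisms. These include rendezvous [22], asymmetric choice [17], non-deterministic resources in negotiations [9], single-path MPI programs [11] and synchronous session types [23]. Our reduction from SAT follows the one for paths with forbidden pairs [12], and closes the clauses into a cycle as in [9, Section 5].

On the positive side, wait-for analysis with AND and OR conditions is classical [3, 18], and OR-causality has been studied for asynchronous circuits [24]. Helmbold and McDowell [14] obtain efficient race detection for a class of monotonic operations. Siegel and Avrunin [21] show that synchronous executions suffice to find the deadlocks of wildcard-free MPI programs. These results give sufficient conditions. The form of our theorem is modelled on Schaefer's dichotomy [20] and on the classification of motion-planning gadgets [4]. We know of no earlier classification of this kind for soundness.

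**Overview.** Section 2 defines the model. Section 3 treats the intractable cases. Section 4 proves that wait-for analysis is exact in the absence of locks, and Section 5 derives the algorithms. Section 6 assembles the trichotomy and gives examples. Section 7 concludes.

## 2. Negotiations with primitives

**Primitives.** A *primitive* $G$ has a finite set $J$ of *ports*. Each port $j$ has finite non-empty sets $X_j$ of inputs and $Y_j$ of results, and a function $f_j:\prod_i X_i\to Y_j$. The *protocol* of $G$ is a finite rooted tree. Its vertices are called states, and its edges are labelled by calls $j?x$ and returns $j!y$. We require:

- On each path from the root to a leaf, every port is called exactly once, and later returns exactly once. If the calls carry the input vector $x$, then port $j$ returns $f_j(x)$.
- In each state, every port not yet called can be called with each of its inputs.

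Several edges leaving a state may have the same label. A state is *quiet* if no return edge leaves it. For each $E\subseteq J$ there is a quiet state in which exactly the ports of $E$ have been called. If $E=J$, this state is a leaf.

A primitive is *data-free* if all $X_j$ and $Y_j$ are singletons. Fixing an input vector $x$ turns any primitive $G$ into a data-free primitive $G_x$.

**Example 2.1.** The *quorum barrier* $Q_{k,r}$ has $k$ ports, and a called port can return once at least $r$ ports have been called. So $Q_{k,k}$ is an ordinary barrier. We call $Q_{1,1}$ a *wire*.

The *mutex* has ports $\mathit{acq}_1,\mathit{acq}_2,\mathit{rel}_1,\mathit{rel}_2$. A called port $\mathit{rel}_i$ can return at once. A called port $\mathit{acq}_i$ can return if $\mathit{acq}_{3-i}$ has not returned, or if $\mathit{rel}_{3-i}$ has been called.

**Guarantees.** Let $G$ be data-free and $E\subseteq J$. We write $g(E)$ for the set of ports that have returned in every quiet state in which at least the ports of $E$ have been called. The *guarantee function* $g$ is monotone, $g(E)\subseteq E$, and $g(J)=J$.

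We call $G$ *conjunctive* if for each port $j$ there is a set $w(j)$ such that $j\in g(E)$ iff $w(j)\subseteq E$. A set $\Gamma$ is conjunctive if all $G_x$ with $G\in\Gamma$ are. Otherwise it is *disjunctive*.

**Diagrams.** A *diagram over* $\Gamma$ has finitely many processes and nodes. Each node $n$ has a non-empty set $\mathit{dom}(n)$ of participants. It is either an *atomic negotiation* with a finite set of results, or an *instance* of a primitive of $\Gamma$ whose ports are identified with the participants.

All processes take part in two atomic negotiations $n_{\mathit{init}}$ and $n_{\mathit{fin}}$. The second is the only one without results. When process $p$ leaves $n$ with result $y$, it moves to $\delta(n,p,y)$. This is a node in which $p$ participates, together with an input if the node is an instance. A process is *acyclic* if its edges between nodes form no cycle. Diagrams over $\emptyset$ are the deterministic negotiations of [9].

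**Runs.** All processes start at $n_{\mathit{init}}$. An atomic negotiation is *enabled* when all its participants are at it. It can then be executed with any result, which all participants receive.

Instances are used in *rounds*, and each round has its own copy of the protocol. The $i$-th visit of a process to an instance belongs to round $i$. The visit consists of two steps of that copy: the call, and later the return.

**Soundness.** A run is *successful* if it ends with all processes at $n_{\mathit{fin}}$ and every started round at a leaf. A diagram is *sound* if every finite run extends to a successful one. For a fixed finite set $\Gamma$, the problem $\mathrm{Sound}(\Gamma)$ asks whether a given diagram over $\Gamma$ is sound.

**Locks.** Let $W$ be a set of atomic negotiations. A *$W$-run* is a run that is maximal among the runs executing no node of $W$. We say that $W$ is *withheld*.

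**Definition 2.2.** A *lock* is a diagram with acyclic processes and four distinct atomic negotiations $z_1,z_2,u_1,u_2$, other than $n_{\mathit{init}}$ and $n_{\mathit{fin}}$. These four nodes and $n_{\mathit{init}}$ have one result each. For all $W\subseteq\{z_1,z_2\}$:

- **(L1)** Every maximal run is successful and executes all four nodes.
- **(L2)** Every $W$-run executes at least one of $u_1,u_2$. It executes $u_i$ whenever $z_i\notin W$.
- **(L3)** If $z_i\in W$, then some $W$-run does not execute $u_i$.

The set $\Gamma$ *implements a lock* if some diagram over $\Gamma$ is a lock. Otherwise it is *lock-free*.

Thus $u_1$ may have to wait for $z_1$, and $u_2$ may have to wait for $z_2$, but never both in the same run. The mutex behaves in this way, with $u_i=\mathit{acq}_i$ and $z_i=\mathit{rel}_{3-i}$.

We connect diagrams by messengers. For atomic negotiations $m$ and $n$, a *messenger from $m$ to $n$* is a new process with the route $n_{\mathit{init}},m,n,n_{\mathit{fin}}$. It makes $n$ wait for $m$, and it never delays $m$.

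**Networks.** A *network over* $\Gamma$ is a finite collection of wires and of instances of primitives $G_x$ with $G\in\Gamma$. Each is used for one round. Every port $j$ has a set $\mathit{pre}(j)$ of ports, and can be called once all of them have returned.

For a set $W$ of ports, a $W$-run is maximal among the runs that call no port of $W$. We say that $W$ *blocks* a port $a$ if $a$ does not return in some $W$-run. The network is *live* if $\emptyset$ blocks no port.

**Lemma 2.3.** *From a network one can construct, in logarithmic space, a diagram with acyclic processes that is sound iff the network is live. If a live network over $\Gamma$ has ports $z_1\ne z_2$ and $u_1\ne u_2$ satisfying (L2) and (L3), where executing $u_i$ means that $u_i$ returns, then $\Gamma$ implements a lock.*

*Proof.* Give each port $j$ its own process. It executes an atomic negotiation $\mathit{in}_j$, then uses its port unless $j$ is a wire, then executes $\mathit{out}_j$ and goes to $n_{\mathit{fin}}$. For each $e\in\mathit{pre}(j)$ add a messenger from $\mathit{out}_e$ to $\mathit{in}_j$.

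Up to the auxiliary steps, the $W$-runs of the network are the $\{\mathit{in}_j:j\in W\}$-runs of the diagram. In such runs $j$ returns iff $\mathit{out}_j$ is executed. Both claims follow. ∎

## 3. With locks: Intractable cases

**Theorem 3.1.** *If $\Gamma$ implements a lock, then $\mathrm{Sound}(\Gamma)$ is coNP-hard. Restricted to diagrams with acyclic processes, it is coNP-complete.*

*Proof.* With acyclic processes all runs have polynomial length, so an unsuccessful maximal run can be guessed. This gives the upper bound.

For hardness, take a CNF formula with clauses $c_1,\dots,c_k$. By adding the clauses $x\vee\neg x$ we ensure that every occurrence of a literal has a complementary occurrence.

For each pair of complementary occurrences take a copy of the lock. Assign its *lane* $(z_1,u_1)$ to one occurrence and its lane $(z_2,u_2)$ to the other. Order the copies linearly, and identify their initial nodes and their final nodes.

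Add atomic negotiations $t_1,\dots,t_k$, and put $t_{k+1}=t_1$. For each occurrence in $c_j$, connect its lanes in increasing order by messengers: from $t_j$ to the first $z$, from each $u$ to the next $z$, and from the last $u$ to $t_{j+1}$. A maximal run induces a $W$-run on each copy, where $W$ contains the nodes $z_i$ whose messenger never arrives.

Consider a maximal run. If it executes $t_j$, then by (L2) it traverses all lanes of $c_j$ and executes $t_{j+1}$. So it executes either all the $t_j$ or none of them. In the first case it is successful by (L1).

In the second case every clause has an occurrence whose last node $u$ is not executed. By (L2), no node $u$ of this occurrence is executed. By (L2) again, no two such occurrences are complementary. Hence the formula is satisfiable.

Conversely, take a satisfying assignment and select a true occurrence in each clause. Execute $n_{\mathit{init}}$ and treat the copies in order. In each copy perform a $W$-run, where $W$ contains the nodes $z_i$ whose messenger has not arrived. At most one lane of the copy belongs to a selected occurrence. By induction its node $z$ is in $W$, so by (L3) we can avoid its node $u$. At the end no copy can move and no $t_j$ is enabled. So the diagram is unsound. ∎

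Next we show that a lock-free set can make almost no use of data.

**Definition 3.2.** A primitive $G$ is *tame* if:

- **(T1)** each $f_j$ depends only on the input of port $j$;
- **(T2)** all $G_x$ have the same guarantee function $g$;
- **(T3)** if $f_j$ is not constant, then $j\in g(\{j\})$.

A set is tame if all its members are.

**Lemma 3.3.** *Every lock-free set is tame.*

*Proof.* Suppose that $G$ is not tame, and write $g_x$ for the guarantee function of $G_x$. We first find input vectors $x,x'$ differing only at a port $i$, a port $j$, and a quiet state $s$ of $G_x$ with the following properties. Port $j$ has not returned in $s$, the set $E$ of ports called in $s$ contains $i$, and

$$\text{(a) } f_j(x)\ne f_j(x')\qquad\text{or}\qquad\text{(b) } j\in g_{x'}(E).$$

- If (T1) fails, choose $x,x'$ satisfying (a) with $i\ne j$, and take $E=J\setminus\{j\}$.
- If (T2) fails, choose $x,x'$ differing at one port $i$, and $j\in g_{x'}(E_0)\setminus g_x(E_0)$ for some $E_0$. There is a state $s$ as required with $E\supseteq E_0$, and (b) holds. Moreover $i\in E$, since otherwise $s$ would also be a quiet state of $G_{x'}$, contrary to (b).
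- If only (T3) fails, take $i=j$ and $x,x'$ satisfying (a). Let $s$ be a quiet state in which $j$ has been called and has not returned.

Note that $E\neq J$. Take two instances $G^1,G^2$ with disjoint sets of processes. In $G^t$, the processes of the ports outside $E$ jointly execute $z_t$ before their calls. The two processes of port $i$ execute an atomic negotiation $c$, with results $1$ and $2$, before their calls. On result $t$ they choose their inputs so that $G^t$ receives $x$ and $G^{3-t}$ receives $x'$. Let $p_t$ be the process of port $j$ in $G^t$.

In case (b), $p_t$ executes $u_t$ alone after its return.

In case (a), add processes $q_1,q_2$ to $c$, and let $q_t$ be the only participant of $u_t$. If the result of $c$ is $t$, then $q_t$ meets $p_t$ in an atomic negotiation $m_t$ before going to $u_t$. Otherwise it goes to $u_t$ directly. Process $p_t$ goes to $m_t$ iff it returns with $f_j(x)$, which happens iff the result of $c$ is $t$.

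All remaining edges lead to $n_{\mathit{fin}}$. In both cases, if $z_t$ is not withheld, then $G^t$ finishes and $u_t$ is executed. If $c$ has result $t$, then $u_{3-t}$ is executed whatever is withheld. If in addition $z_t$ is withheld and $G^t$ is led to $s$, then $u_t$ is not executed. So (L1)–(L3) hold. ∎

## 4. Without locks: Wait-for analysis is exact

In a network we apply $g$ to sets of ports instance by instance. The *core* of the network is the least set $C$ of ports such that

$$\mathit{pre}(j)\subseteq g(C)\ \text{ implies }\ j\in C .$$

Computing the core is what we call wait-for analysis. By induction, every maximal run calls all ports of $C$. So a network is live if its core contains all its ports.

**Definition 4.1.** The set $\Gamma$ is *exact* if the core of every live network over $\Gamma$ contains all its ports.

The mutex is not exact. Put $\mathit{pre}(\mathit{rel}_i)=\{\mathit{acq}_i\}$. The resulting network is live, but neither $\mathit{acq}_i$ is guaranteed to return, so the core misses both ports $\mathit{rel}_i$.

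We prove that every lock-free set is exact. Each of the next four lemmas builds a lock from the failure of a natural property of blocking.

We use one observation throughout. Suppose that a network $\mathcal M$ is part of a larger one, which adds dependencies to ports of $\mathcal M$. Then every $U$-run of the larger network induces a $W$-run of $\mathcal M$. Here $W$ consists of the ports of $\mathcal M$ that are in $U$, or have an added dependency that never returns.

### 4.1. Properties of blocking

**Lemma 4.2.** *Let $\Gamma$ be lock-free and let $\mathcal M$ be a live network over $\Gamma$. If $W$ blocks $a$ and $W\subseteq W'$, then $W'$ blocks $a$.*

*Proof.* Suppose not. Take two copies of $\mathcal M$, marked by superscripts, and two wires $z_1,z_2$. Let the ports of $W$ in copy $i$ depend on $z_i$. Let the ports of $W'$ in copy 1 also depend on $a^2$. Put $u_i=a^i$. The resulting network is live.

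If $z_2$ is not withheld, then $a^2$ returns. If $a^2$ does not return, then copy 1 performs a $W'$-run, so $a^1$ returns. If $a^2$ returns and $z_1$ is not withheld, then $a^1$ returns too. This proves (L2).

If $z_2$ is withheld, then copy 2 can perform a $W$-run in which $a^2$ does not return. Now let $z_1$ be withheld. First perform a $W'$-run in copy 2, so that $a^2$ returns. Then perform a $W$-run in copy 1 in which $a^1$ does not return. Copy 1 cannot move afterwards. This proves (L3), and Lemma 2.3 yields a lock. ∎

**Lemma 4.3.** *Let $\Gamma$ be lock-free and let $\mathcal M$ be a live network over $\Gamma$. Write $b\prec c$ if $\{c\}$ blocks some port of $\mathit{pre}(b)$. Then $\prec$ is irreflexive and transitive.*

*Proof.* A $\{b\}$-run in which some port of $\mathit{pre}(b)$ does not return is also an $\emptyset$-run. Since $\mathcal M$ is live, there is no such run. So $\prec$ is irreflexive.

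Suppose that $\{b\}$ blocks $a$, and that $\{c\}$ blocks some $e\in\mathit{pre}(b)$. For transitivity it suffices to show that $\{c\}$ blocks $a$. Assume it does not. Then $b\ne c$ and $a\ne e$. Put

$$z_1=b,\qquad u_1=a,\qquad z_2=c,\qquad u_2=e.$$

Port $a$ returns in every $\{c\}$-run by assumption. Port $e$ returns in every $\{b\}$-run by irreflexivity. A $\{b,c\}$-run in which $e$ does not return is a $\{c\}$-run, so $a$ returns in it. This is (L2). Condition (L3) follows from Lemma 4.2, and we have a lock. ∎

An *OR-gate* is a live network with ports $y_1,y_2,o$ such that $\{y_1,y_2\}$ blocks $o$, while neither $\{y_1\}$ nor $\{y_2\}$ does. Suppose that in some live network a minimal set blocking a port has at least two elements. Then there is an OR-gate: split the set into two non-empty parts, and let each part depend on a new wire.

Given an OR-gate, we write $a\vee a'$ for the port $o$ of a fresh copy in which $y_1$ depends on $a$ and $y_2$ on $a'$. This port eventually returns if $a$ or $a'$ does. If neither does, the copy can be run so that it never returns.

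**Lemma 4.4.** *Let $\Gamma$ be lock-free and suppose that there is an OR-gate over $\Gamma$. If $W$ blocks every port of a set $S$ in a live network over $\Gamma$, then there is a $W$-run in which no port of $S$ returns.*

*Proof.* The case $|S|\le1$ is trivial. Let $S=\{a,a'\}$, and suppose that one of the two ports returns in every $W$-run. Let all ports of $W$ depend on two new wires $z_1,z_2$, and put

$$u_1=z_1\vee a,\qquad u_2=z_2\vee a'.$$

The network is live, and $u_i$ returns if $z_i$ is not withheld. If some $z_i$ is withheld, the original network performs an arbitrary $W$-run. So one of $u_1,u_2$ returns, and the run can be chosen so that $u_i$ does not. This gives a lock, a contradiction.

For larger $S$, replace two ports $a,a'\in S$ by $a\vee a'$. The extended network is live, and we have just shown that $W$ blocks the new port. Apply induction on $|S|$. ∎

### 4.2. From one instance to a network

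A port that is not guaranteed to return is stuck in some quiet state. A network may, however, forbid the order of events that leads to this state. We show that without locks the port can still be blocked.

Let $G$ be data-free, and let $\tau=c_1\cdots c_r$ be a sequence of distinct ports of $G$. Write $W_\tau$ for the set of the other ports. The network $K(G,\tau)$ consists of one instance of $G$, with

$$\mathit{pre}(c_t)=g(\{c_1,\dots,c_{t-1}\})$$

and with no dependencies for the ports of $W_\tau$. By induction on $t$, every $\emptyset$-run and every $W_\tau$-run calls all the $c_t$. In particular $K(G,\tau)$ is live.

**Lemma 4.5.** *Let $\Gamma$ be lock-free and let $K(G,\tau)$ be a network over $\Gamma$. Then $W_\tau$ blocks every port $a\notin g(\{c_1,\dots,c_r\})$.*

*Proof.* First remove all dependencies. There is a quiet state in which all $c_t$ have been called and $a$ has not returned. So some subset of $W_\tau$ blocks $a$. By Lemma 4.2, $W_\tau$ does too.

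Now restore the dependencies one at a time. Suppose that $W_\tau$ blocks $a$ in an intermediate network $K'$, but no longer does so after $e$ is added to $\mathit{pre}(c)$, where $c=c_t$. Then in every $W_\tau$-run of $K'$ in which $a$ does not return, $c$ is called before $e$ returns.

Take two copies of $K'$. Let $c^1$ depend on $e^2$, and $c^2$ on $e^1$. Let the ports of $W_\tau$ in copy $i$ depend on a new wire $z_i$, and put $u_i=a^i$.

Whichever of $z_1,z_2$ are withheld, the ports $c_1,\dots,c_r$ are called in both copies. This follows by induction along $\tau$, because $e\in g(\{c_1,\dots,c_{t-1}\})$. Hence the network is live, and $u_i$ returns if $z_i$ is not withheld.

If neither $u_1$ nor $u_2$ returns, the events of the run satisfy

$$\mathrm{call}(c^1)<\mathrm{return}(e^1)<\mathrm{call}(c^2)<\mathrm{return}(e^2)<\mathrm{call}(c^1),$$

which is impossible. So (L2) holds.

For (L3), by symmetry let $z_1$ be withheld. In copy 2 call $c_1,\dots,c_{t-1}$, reaching a quiet state after each call. Then $e^2$ has returned. Now perform in copy 1 a $W_\tau$-run of $K'$ in which $a$ does not return. Copy 1 cannot move afterwards. We have a lock, a contradiction. ∎

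Consider now any network $\mathcal M$. Enumerate its core as $c_1,c_2,\dots$, so that $\mathit{pre}(c_t)\subseteq g(\{c_1,\dots,c_{t-1}\})$. Let $W$ be the set of ports outside the core. For an instance or wire $n$, let $G_n$ be its primitive and $\tau_n$ the subsequence of its ports.

**Lemma 4.6.** *For each $n$, let $\rho_n$ be a $W_{\tau_n}$-run of $K(G_n,\tau_n)$. The runs $\rho_n$ can be interleaved into a $W$-run of $\mathcal M$.*

*Proof.* The *rank* of an event of $\rho_n$ is the largest $t$ such that $\rho_n$ calls $c_t$ at or before that event. Sort all events by rank, keeping the order within each $\rho_n$.

The call of $c_t$ has rank at least $t$. Let $e\in\mathit{pre}(c_t)$ be a port of $n$. Since $e\in g(\{c_1,\dots,c_{t-1}\})$, it returns in $\rho_n$. Moreover, in $K(G_n,\tau_n)$ every port $c_s$ with $s\ge t$ depends on $e$. So the return of $e$ has rank less than $t$.

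Hence the interleaving respects all dependencies. It calls exactly the ports of the core and leaves every instance quiet. ∎

**Theorem 4.7.** *Every lock-free set is exact.*

*Proof.* Let $\mathcal M$ be live, with core $C$, and suppose that the set $W$ of remaining ports is non-empty. For each $b\in W$ choose $e_b\in\mathit{pre}(b)\setminus g(C)$. By Lemmas 4.5 and 4.6, $W$ blocks each $e_b$.

Suppose that there is an OR-gate over $\Gamma$. By Lemma 4.4, there is a $W$-run in which no $e_b$ returns. No port of $W$ can be called after it, so it is an $\emptyset$-run. This contradicts liveness.

Suppose that there is no OR-gate. Then every minimal blocking set is a singleton. So for each $b\in W$ there is $c\in W$ with $b\prec c$. Since $W$ is finite, this contradicts Lemma 4.3. ∎

## 5. Without locks: Tractable cases

In this section $\Gamma$ is tame, and we fix a diagram over $\Gamma$. By (T2), every instance $n$ has a guarantee function $g_n$ that does not depend on the inputs.

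### 5.1. Default runs

Call $j$ an *echo port* if $f_j$ is not constant. The *graph* of a process $p$ has one vertex for each node in which $p$ participates, except that an echo port gives one vertex for each input. The edges are given by $\delta$. By (T1), a vertex belonging to an instance has exactly one successor. The vertices reachable from $n_{\mathit{init}}$ are the *locations* of $p$.

We write $\mathit{arr}_p(n)$ for the number of times that $p$ has arrived at node $n$ in a run.

We also use a second, *eager* semantics. Atomic negotiations behave as before. A process $p$ at an instance $n$ can move on, in one step, if

$$p\in g_n\big(\{q\in\mathit{dom}(n):\mathit{arr}_q(n)\ge\mathit{arr}_p(n)\}\big).$$

A run is successful if all processes reach $n_{\mathit{fin}}$, and the participants of each node have arrived at it equally often.

The next two lemmas hold in both semantics. They adapt the realizability lemma and the lexicographic argument of [9, Sections 2 and 3].

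**Lemma 5.1.** *Suppose that the diagram is sound and that a run brings $p$ to a location $s$. For each path from $s$ in the graph of $p$, the run has an extension in which $p$ follows exactly this path. If the path ends in an atomic negotiation, the extension can be chosen to enable it.*

*Proof.* We use induction on the path. By soundness, $p$ can eventually leave each location other than $n_{\mathit{fin}}$. At an instance there is only one successor. At an atomic negotiation, stop as soon as it is enabled and select the required result. ∎

So every sound diagram satisfies:

- **(S0)** Every location has a path to $n_{\mathit{fin}}$. An atomic negotiation that is a location of one participant is a location of all its participants.

From now on we assume (S0), and we ignore atomic negotiations that are not locations.

Order the processes. For an atomic negotiation $m\ne n_{\mathit{fin}}$, let the *default result* $\sigma(m)$ be the first result that brings the least participant of $m$ closer to $n_{\mathit{fin}}$ in its graph. Executing $m$ with another result is a *deviation*. A *default run* has no deviations.

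**Lemma 5.2.** *Every run with finitely many deviations is finite.*

*Proof.* Otherwise let $p$ be the least process that moves infinitely often. From some point on there are no deviations, and no smaller process moves. After that, every change of location brings $p$ closer to $n_{\mathit{fin}}$. This is impossible. ∎

**Lemma 5.3.** *If $\Gamma$ is tame and exact, then a diagram is sound iff it is sound in the eager semantics.*

*Proof.* If (S0) fails, the diagram is unsound in both semantics. So assume (S0).

An *oracle* $\omega$ prescribes a result for the $i$-th execution of every atomic negotiation, with finitely many deviations in total. Every finite run follows some oracle. By Lemma 5.2, in either semantics the diagram is sound iff every maximal run that follows an oracle is successful.

An oracle determines one maximal path in the graph of each process, and the process stays on this path in every run following the oracle. Suppose that one of the paths is infinite, or that two participants visit some node a different number of times. Then no run following $\omega$ is successful, in either semantics.

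Otherwise we unfold the paths into a network $\mathcal M_\omega$. It has an instance of the appropriate $G_x$ for each round, and a wire for each execution of an atomic negotiation. Each port depends on its immediate predecessors on the paths.

All maximal runs following $\omega$ are successful iff $\mathcal M_\omega$ is live. In the eager semantics, they are successful iff the core of $\mathcal M_\omega$ contains all ports. By exactness these conditions agree. ∎

### 5.2. A local characterization of soundness

Let $\pi_p(s)$ be the *default path* of $p$ from a location $s$, obtained by always taking default results. Let $\#_n\pi$ be the number of locations of node $n$ on a path $\pi$. Let $h_p(s,n)$ be this number for $\pi_p(s)$ without its first element.

For a result $b$ of an atomic negotiation $m$ and for $p\in\mathit{dom}(m)$, put

$$\Delta_{m,b}(n,p)=\#_n\,\pi_p(\delta(m,p,b))-\#_n\,\pi_p(\delta(m,p,\sigma(m))).$$

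For $p\notin\mathit{dom}(m)$ put $\Delta_{m,b}(n,p)=0$. Consider the following conditions.

- **(S1)** Every default path ends in $n_{\mathit{fin}}$.
- **(S2)** For all $n,m,b$, the numbers $\#_n\pi_p(n_{\mathit{init}})$ and $\Delta_{m,b}(n,p)$ do not depend on $p\in\mathit{dom}(n)$.

**Lemma 5.4.** *A diagram that is sound in either semantics satisfies (S1) and (S2).*

*Proof.* By Lemma 5.2, every run has a successful default continuation. By Lemma 5.1, every location is reached by some run. This gives (S1).

In a successful run all participants visit $n$ equally often. Apply this to a maximal default run from the start, to get the first part of (S2). For the second part, take a run enabling $m$ and continue it once with $b$ and once with $\sigma(m)$. Complete both runs by default, and subtract the numbers of visits. ∎

Assume (S0)–(S2), and write $\Delta_{m,b}(n)$ for the common value. After every run,

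$$\mathit{arr}_p(n)+h_p(s_p,n)\ \text{ is the same for all }p\in\mathit{dom}(n),\tag{1}$$

where $s_p$ is the current location of $p$. Indeed, (1) holds initially, default steps preserve these sums, and a deviation $(m,b)$ adds $\Delta_{m,b}(n)$ to each of them.

Fix $m$, $b$ and $p\in\mathit{dom}(m)$. Let $r_p$ be the first location of $\pi_p(\delta(m,p,b))$ that also lies on $\pi_p(\delta(m,p,\sigma(m)))$. The part of the first path strictly before $r_p$ is the *detour* of $p$.

If $p$ does not use an echo port at $n$, then it has only one location of $n$. A default path contains this location at most once. Hence:

$$\text{if such a location lies on the detour of }p\text{, then }\Delta_{m,b}(n)=1\text{ and }\mathit{dom}(n)\subseteq\mathit{dom}(m).\tag{2}$$

By (1), the eager semantics can be described by locations alone. A *vector* $P$ assigns a location to each process. A *move* takes one process a step along its default path. If $P(p)$ belongs to node $n$, the move of $p$ is *allowed* when

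$$p\in g_n\big(\{q\in\mathit{dom}(n):h_q(P(q),n)\le h_p(P(p),n)\}\big).$$

For an atomic negotiation, $g_n$ is the guarantee function of the ordinary barrier. By (T3), moves from echo ports are always allowed.

A vector is *good* if allowed moves can bring all processes to $n_{\mathit{fin}}$. An *advance* of a vector is obtained by arbitrary moves, allowed or not.

**Lemma 5.5.** *Every advance of a good vector is good. In the eager semantics, a run has a successful default continuation iff the vector it reaches is good.*

*Proof.* Moves never increase the numbers $h_q$. So an allowed move stays allowed when other processes advance. To finish from an advance, replay the original sequence and skip the moves already made.

By (1), each default step of the eager semantics is a sequence of allowed moves. This gives one direction of the second claim.

For the other, take a maximal default continuation from a good vector. Its last vector is good. If some process is not at $n_{\mathit{fin}}$, then some move is allowed. At an instance, (1) shows that this move is a step of the eager semantics. At an atomic negotiation, (1) shows that all participants have arrived, so the node is enabled. Both cases contradict maximality. So all processes are at $n_{\mathit{fin}}$, and by (1) the run is successful. ∎

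We need two more conditions.

- **(S3)** The initial vector is good.
- **(S4)** For all $m,b$, consider the vector with each $p\in\mathit{dom}(m)$ at $\delta(m,p,b)$ and the other processes at $n_{\mathit{fin}}$. From it, allowed moves along the detours can bring every $p\in\mathit{dom}(m)$ to $r_p$.

**Proposition 5.6.** *A diagram is sound in the eager semantics iff it satisfies (S0)–(S4).*

*Proof.* Assume (S0)–(S4). By Lemma 5.5 it suffices to show that every run reaches a good vector. This holds for the empty run by (S3), and default steps preserve it.

Consider a deviation $(m,b)$ from a good vector $P$. By (2) and (T3), whether the moves in (S4) are allowed does not depend on the processes outside $\mathit{dom}(m)$. So these moves can be performed after the deviation. They lead to an advance of $P$, which is good. Hence the vector reached by the deviation is good.

Conversely, let the diagram be sound. Only (S4) remains to be shown. Take a run enabling $m$, execute $(m,b)$, and append a successful default continuation. View the continuation as a sequence of allowed moves, and keep only the moves along the detours. We claim that they are still allowed.

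Consider a kept move of $p$ from a location $s$ of node $n$. Let $D$ be the moment of the original run just before this move. We may assume that $p$ does not use an echo port at $n$. Then (2) applies, and $h_p(s,n)=h_p(m,n)=0$.

The move can only cease to be allowed if some $q\in\mathit{dom}(n)$ has $h_q(\cdot,n)=0$ at $D$, while $h_q(r_q,n)\ge1$. In that case $h_q(m,n)\ge1$. Since $\Delta_{m,b}(n)=1$, a default path of $q$ visits $n$ twice, so $n$ is an instance. By (1),

$$\mathit{arr}_p(n)>\mathit{arr}_q(n)\quad\text{whenever }m\text{ is enabled}.\tag{3}$$

In particular, $p$ had visited $s$ before $(m,b)$ was executed. So the graph of $p$ has a path from $s$ to $m$ that does not return to $s$.

At $D$, (1) gives $\mathit{arr}_p(n)=\mathit{arr}_q(n)$. By Lemma 5.1 we can continue from $D$ so that $p$ follows this path and $m$ becomes enabled. This leaves $\mathit{arr}_p(n)$ unchanged, which contradicts (3). ∎

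**Theorem 5.7.** *If $\Gamma$ is tame and exact, then $\mathrm{Sound}(\Gamma)$ is in P. If $\Gamma$ is also conjunctive, then $\mathrm{Sound}(\Gamma)$ is in NL.*

*Proof.* By Lemma 5.3 and Proposition 5.6, it suffices to check (S0)–(S4). The locations, condition (S0) and the function $\sigma$ are determined by reachability and distances in graphs. Given these, (S1), (S2), the numbers $h_p$ and the locations $r_p$ can be computed in logarithmic space by following default paths.

Conditions (S3) and (S4) amount to linearly many tests. Each asks whether a given set of moves can be performed in an allowed order. An allowed move stays allowed, so a greedy algorithm decides this in polynomial time.

Now let $\Gamma$ be conjunctive. A move of $p$ from a location $s$ of $n$ requires the preceding move of $p$, if there is one. For each $q\in w(p)$ it also requires the move that first brings $h_q(\cdot,n)$ down to $h_p(s,n)$, unless this bound holds from the start. The test succeeds iff all required moves are in the given set and the graph of requirements is acyclic. So the whole algorithm runs in logarithmic space with an NL oracle. This class equals NL, because NL is closed under complement [15]. ∎

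## 6. The trichotomy

We first show that the conditions of Theorem 5.7 characterize the lock-free sets.

**Proposition 6.1.** *A set is lock-free iff it is tame and exact.*

*Proof.* One direction is Lemma 3.3 and Theorem 4.7. For the other, suppose that $\mathcal L$ is a lock over a tame and exact set.

Let $\mathcal L_i$ be $\mathcal L$ with messengers from $u_i$ to both $z_1$ and $z_2$. By (L3), $\mathcal L_1$ and $\mathcal L_2$ are unsound. Let $\mathcal L_\times$ be $\mathcal L$ with messengers from $u_1$ to $z_2$ and from $u_2$ to $z_1$. By (L1) and (L2), it is sound. All these diagrams have the same default results.

Each of the four distinguished nodes is executed exactly once in every successful run of $\mathcal L$. So all its values $\Delta_{m,b}$ are zero, and it lies on no detour. Hence $\mathcal L_1$ and $\mathcal L_2$ inherit (S0), (S1), (S2) and (S4) from $\mathcal L$.

In a successful eager default run of $\mathcal L_\times$, the first of the four nodes to be executed is some $u_i$. The same steps form a successful run of $\mathcal L_i$. So $\mathcal L_i$ also satisfies (S3) and is sound, a contradiction. ∎

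**Lemma 6.2.** *If $\Gamma$ is disjunctive, then there is an OR-gate over $\Gamma$, and $\mathrm{Sound}(\Gamma)$ is P-hard.*

*Proof.* Some $G_x$ has a port $j$ and a minimal set $B$ with $j\notin g(J\setminus B)$ such that $|B|\ge2$. Indeed, if all such sets were singletons, their union would serve as $w(j)$. In a single instance of $G_x$, the set $B$ is a minimal set blocking $j$. This gives an OR-gate.

We reduce from the monotone circuit value problem [13]. An AND of the circuit becomes a wire that depends on both arguments, and an OR becomes an OR-gate. A true input becomes a wire without dependencies. A false input becomes a wire that depends on the output of the circuit.

If the circuit is true, its output returns in every maximal run. Then all inputs return, and so do all other ports. If it is false, we can run the gates in topological order so that no false gate returns. So the network is live iff the circuit is true. Apply Lemma 2.3. ∎

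**Proposition 6.3.** *If $\Gamma$ is data-free, then $\mathrm{Sound}(\Gamma)$ is in coNP.*

*Proof.* The set $\Gamma$ is tame and has no echo ports. We first check the necessary conditions (S0)–(S2).

Fix $m$ and $b$. Let $B$ be the set of nodes on the detours. Let $V$ be the set of nodes strictly before $r_p$ on the paths $\pi_p(\delta(m,p,\sigma(m)))$. Then $\Delta_{m,b}$ is $1$ on $B$ and $-1$ on $V$. So every participant of a node in $B$ belongs to $\mathit{dom}(m)$ and visits the node exactly once on its detour. The corresponding statement holds for $V$.

By (1), all started rounds in $B\cup V$ are finished whenever $m$ is enabled. Hence the default steps along the detours form a network $\mathcal M_{m,b}$ that is independent of the rest of the diagram.

Let $\mathcal M_\sigma$ be the network of the oracle without deviations, as in Lemma 5.3. We claim that the diagram is sound iff $\mathcal M_\sigma$ and all $\mathcal M_{m,b}$ are live. These networks have polynomial size, so the claim proves the proposition.

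If the diagram is sound, then $\mathcal M_\sigma$ is live. An incomplete maximal run of $\mathcal M_{m,b}$ could be performed after $(m,b)$, and would leave some process stuck forever. So $\mathcal M_{m,b}$ is live too.

Conversely, suppose that all the networks are live and the diagram is unsound. By Lemma 5.2, there is a finite maximal run that is not successful. Choose one with the fewest deviations. It has at least one, because $\mathcal M_\sigma$ is live. Let $(m,b)$ be the last.

The subsequent steps along the detours form a maximal run of $\mathcal M_{m,b}$. So they bring every $p\in\mathit{dom}(m)$ to $r_p$, and they can be moved directly after $(m,b)$.

Now replace $b$ by $\sigma(m)$. By minimality, every maximal default continuation is then successful. Its steps in $V$ can be moved to the front in the same way. The two alternatives reach the same locations, with the same unfinished rounds. So the rest of the original run can be replayed. This gives an unsuccessful maximal run with fewer deviations, a contradiction. ∎

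**Theorem 6.4.** *Let $\Gamma$ be a finite set of primitives.*

1. *If $\Gamma$ is lock-free and conjunctive, then $\mathrm{Sound}(\Gamma)$ is NL-complete.*
2. *If $\Gamma$ is lock-free and disjunctive, then $\mathrm{Sound}(\Gamma)$ is P-complete.*
3. *If $\Gamma$ implements a lock, then $\mathrm{Sound}(\Gamma)$ is coNP-hard. It is coNP-complete if $\Gamma$ is data-free, or if all processes are required to be acyclic.*

*Proof.* The upper bounds in the first two cases follow from Proposition 6.1 and Theorem 5.7. NL-hardness holds already for $\Gamma=\emptyset$ [9, Section 3], and P-hardness is Lemma 6.2. The third case is Theorem 3.1 and Proposition 6.3. ∎

For disjunctive sets, tractability can be checked one primitive at a time. Call a data-free primitive $G$ *steady* if, for every sequence $\tau=c_1\cdots c_r$ of distinct ports, $K(G,\tau)$ has a $W_\tau$-run in which only the ports of $g(\{c_1,\dots,c_r\})$ return. Steadiness and tameness are both decidable by finite inspection.

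**Corollary 6.5.** *If $\Gamma$ is tame and all $G_x$ with $G\in\Gamma$ are steady, then $\Gamma$ is lock-free. For disjunctive $\Gamma$ the converse also holds.*

*Proof.* Take a network whose core $C$ misses some port. By Lemma 4.6, the runs given by steadiness can be interleaved. Only the ports of $g(C)$ return in the resulting run, so no port outside $C$ can be called. Hence the network is not live. Thus $\Gamma$ is exact, and Proposition 6.1 applies.

Conversely, let $\Gamma$ be lock-free and disjunctive. It is tame, and by Lemma 6.2 there is an OR-gate. Steadiness follows from Lemmas 4.5 and 4.4. ∎

**Example 6.6.** Quorum barriers are steady. So $\mathrm{Sound}(\{Q_{k,r}\})$ is P-complete for $1<r<k$, and NL-complete for $r\in\{1,k\}$. The polynomial algorithm only needs to evaluate guarantee functions. It therefore also works for quorum barriers of unbounded size, and for monotone release conditions given by monotone circuits.

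A channel carrying one bit violates (T1). A barrier across which one participant remembers a bit violates (T3). Each of them alone makes soundness coNP-hard.

**Example 6.7.** The union of two tractable sets can be intractable. The *switch* has ports $a_1,a_2,b$. On its first call it selects one of $a_1,a_2$, which then has to wait for the call of $b$. The other two ports do not wait. The switch is conjunctive.

It is also exact. If the core of a network misses a port, there is a simple cycle of calls and returns, each depending on the next through $\mathit{pre}$ or $w$. In each instance, the cycle uses at most one dependency on the call of $b$. Let the instance select the corresponding port, if it is $a_1$ or $a_2$. Then no event of the cycle can occur.

So soundness is NL-complete for the switch, and it is P-complete for $Q_{3,2}$. But the switch is not steady, as the sequence $a_1a_2$ shows. By Corollary 6.5, soundness for the two together is coNP-complete.

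## 7. Conclusions

For the primitives considered here, mutual exclusion is the only obstacle to checking soundness efficiently. If a set of primitives cannot implement a lock, then counting along default paths and wait-for analysis decide soundness. If it can, then no polynomial algorithm exists unless P = NP.

**Connection to workflow Petri nets.** Deterministic negotiations correspond to decomposable free-choice workflow nets [6], and free choice is traditionally regarded as lying close to the limit of efficient analysis [5]. Theorem 6.4 locates this limit for our family of extensions. Joins that proceed once a quorum has arrived lie within it, even in unstructured cycles. Unless NL = P, no logarithmic-space translation into deterministic negotiations can remove them while preserving soundness.

**Future work.** Three questions remain open. The first is whether lock-freeness is decidable for conjunctive sets. The second is the exact complexity of the hard case when there are both data and cycles. The third is the classification of primitives whose results depend on the order of arrival. Theorem 3.1 holds for these with the same proof, but our algorithms do not apply to them.
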